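\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Leb}{\mathcal{L}^{n+1}}
\newcommand{\Haus}{\mathcal{H}}
\newcommand{\dO}{\partial\Omega}
\DeclareMathOperator{\Per}{Per}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[A short proof of the fractional Michael-Simon inequality]
{A short proof of the fractional Michael-Simon inequality on convex hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cabr\'e, Cozzi, and Csat\'o proved a fractional Sobolev inequality on boundaries of convex sets, with a constant independent of the set and an additional $L^p$ term weighted by the nonlocal mean curvature. We give a short, self-contained proof of their theorem in its full range of parameters. It consists of computing the volume of a half-ball and applying Chebyshev's inequality, following an idea of Brezis.

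As an application, we show that convexity can be dropped, with no change in the constant, if the nonlocal mean curvature is replaced by an unsigned variant that agrees with it on convex sets.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Allard~\cite{A72} and Michael and Simon~\cite{MS73} discovered that the Sobolev inequality holds on all submanifolds of Euclidean space with one and the same constant, provided that a mean curvature term is added to the norm of the gradient. A fractional counterpart for boundaries of convex sets is due to Cabr\'e, Cozzi, and Csat\'o~\cite{CCC23}.

In this article, we give a new proof of the result of~\cite{CCC23}. The argument takes less than two pages and treats at once all admissible exponents, as well as bounded and unbounded sets. Convexity enters only through the existence of a supporting hyperplane.

\subsection{The fractional Michael-Simon inequality on convex hypersurfaces}

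Let $\Omega\subset\R^{n+1}$ be an open set whose boundary has locally finite $n$-dimensional Hausdorff measure, as is the case when $\Omega$ is convex. For $s\in(0,1)$ and $p\ge1$, the space $W^{s,p}(\dO)$ consists of those $u\in L^p(\dO)$ for which
$$
[u]_{W^{s,p}(\dO)}^p:=\int_{\dO}\int_{\dO}\frac{|u(x)-u(y)|^p}{|x-y|^{n+sp}}\,dx\,dy<+\infty .
$$
The fractional perimeter of $E\subset\dO$ is $\Per_{\dO,s}(E):=\frac12[\chi_E]_{W^{s,1}(\dO)}$. For $\alpha\in(0,1)$, the nonlocal mean curvature at $x\in\dO$ (see~\cite{CRS10}), normalized as in~\cite{CCC23}, is
\begin{equation}\label{Hdef}
H_\alpha(x):=\frac{\alpha}{2}\lim_{\varepsilon\to0^+}\int_{\R^{n+1}\setminus B_\varepsilon(x)}
\frac{\chi_{\R^{n+1}\setminus\Omega}(y)-\chi_\Omega(y)}{|y-x|^{n+1+\alpha}}\,dy .
\end{equation}
If $\Omega$ is convex, this limit exists in $[0,+\infty]$ at every boundary point---see~\eqref{Hhalf} below. The result that we reprove is the following.

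\begin{theorem}[Cabr\'e, Cozzi, and Csat\'o {\cite[Theorem~1.3]{CCC23}}]\label{mainthm}
Given an integer $n\ge1$, $\alpha,s\in(0,1)$, and $p\ge1$ with $sp<n$, set $p^\ast_s:=np/(n-sp)$. There is a constant $C=C(n,\alpha,s,p)$ such that, for every open convex set $\Omega\subset\R^{n+1}$ and every $u\in W^{s,p}(\dO)$,
\begin{equation}\label{MS}
\|u\|_{L^{p^\ast_s}(\dO)}\le C\left(\frac12\,[u]_{W^{s,p}(\dO)}^p+\int_{\dO}H_\alpha(x)^{\frac{sp}{\alpha}}|u(x)|^p\,dx\right)^{\frac1p}.
\end{equation}
In particular, every measurable set $E\subset\dO$ of finite measure satisfies
\begin{equation}\label{MSsets}
|E|^{\frac{n-s}{n}}\le C\left(\Per_{\dO,s}(E)+\int_E H_\alpha(x)^{\frac{s}{\alpha}}\,dx\right)
\end{equation}
with $C=C(n,\alpha,s,1)$, and, when $|\dO|<+\infty$,
\begin{equation}\label{AF}
|\dO|^{\frac{n-s}{n}}\le C\int_{\dO}H_\alpha(x)^{\frac{s}{\alpha}}\,dx .
\end{equation}
\end{theorem}

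The proof in~\cite{CCC23} has two stages. The first is a pointwise estimate for subsets of~$\dO$. It combines Gauss' law for the double layer potential, the relative isoperimetric inequality, an upper bound for the area of convex surfaces, and a rearrangement lemma, in a discussion of three cases at two scales. The second stage passes from sets to functions through the dyadic slicing of Savin and Valdinoci~\cite{SV11} (see also~\cite[Section~6]{DPV12}) and a cutoff argument. None of these tools is needed here.

To our knowledge, no other proof of Theorem~\ref{mainthm} has appeared. Its extension to Caffarelli-Kohn-Nirenberg inequalities, by Csat\'o and Roy~\cite{CR26}, builds on~\cite[Lemma~4.3]{CCC23}. The related inequality of Blatt, Giacomin, Scheuer, and Schikorra~\cite{BGSS23} has a constant that depends on a bound for a fractional Willmore-type energy.

\subsection{An application to non-convex hypersurfaces}

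Thompson~\cite{T26} showed that~\eqref{MS} also holds on surfaces with $H_\alpha\equiv0$. On the other hand, Julin and Palatucci~\cite{JP26} recently proved that, for $\alpha=s$ and $sp<n/(n+1)$, it fails in the class of smooth bounded sets with $H_\alpha\ge0$. Our argument points to a weight that works for all sets, namely
\begin{equation}\label{Kdef}
K_\alpha(x):=\alpha\,\inf_{P}\int_{P\triangle\Omega}\frac{dy}{|y-x|^{n+1+\alpha}},
\end{equation}
where $P$ ranges over the open half-spaces with $x\in\partial P$. This quantity is finite if $\dO$ is $C^2$ near $x$, and it equals $H_\alpha(x)$ if $\Omega$ is convex.

\begin{theorem}\label{generalthm}
With $K_\alpha$ in place of $H_\alpha$, Theorem~\ref{mainthm} holds for every open set $\Omega\subset\R^{n+1}$ whose boundary has locally finite $n$-dimensional Hausdorff measure.
\end{theorem}

\subsection{Sketch of the proof of Theorem~\ref{mainthm}}

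The closest earlier argument is Brezis' proof of the fractional Sobolev inequality in $\R^n$, which can be found in~\cite[Proposition~15.5]{P16}. There, $u(x)$ is compared with the values of $u$ in a ball $B_r(x)$, and $r$ is then chosen depending on $x$, in the spirit of Hedberg~\cite{H72}. Cabr\'e and Cozzi~\cite[Proposition~5.2]{CC19} carried this proof over to surfaces $M$ that satisfy $|M\cap B_r(x)|\ge c\,r^n$ at all points and scales. As noted in~\cite{CCC23}, that hypothesis excludes all bounded convex surfaces.

Our first observation is that Brezis' argument needs the density bound at only one radius $r$ for each point $x$, and that a bound $H_\alpha(x)\ge c\,r^{-\alpha}$ at that radius serves equally well. The fact that low density forces large curvature is not new: it is contained in Case~1 of the proof of~\cite[Proposition~3.1]{CCC23}, where it comes from Gauss' law and the relative isoperimetric inequality.

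Our second observation is that this fact can be read off from the half-ball centered at $x$ that lies on the same side of a supporting hyperplane as $\Omega$. The part of the half-ball outside $\Omega$ is controlled by $H_\alpha(x)$, through the usual cancellation against a half-space. The part inside $\Omega$ lies above $\dO\cap B_r(x)$, and is therefore controlled by the area of this set.

\subsection{Plan of the paper}

Section~\ref{sec:density} contains the half-ball estimate and Section~\ref{sec:functions} completes the proof of Theorem~\ref{mainthm}. In Section~\ref{sec:general} we prove Theorem~\ref{generalthm}.

\subsection{Notation}

We write $\Leb$ for the Lebesgue measure of $\R^{n+1}$ and $|E|$ for the Hausdorff measure $\Haus^n(E)$. Integrals over subsets of $\dO$ refer to $\Haus^n$, with the convention $0\cdot\infty=0$. The symbol $B_r(x)$ stands for an open ball of $\R^{n+1}$, and $B_r:=B_r(0)$. For $y=(y',y_{n+1})\in\R^n\times\R$ we set $\pi(y):=y'$. Being $1$-Lipschitz, $\pi$ does not increase~$\Haus^n$, which on $\R^n$ is the Lebesgue measure (see~\cite[Chapter~2]{EG92}). Finally,
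$$
\kappa:=\tfrac16\,\Leb(B_1),
$$
so that a half-ball of radius $r$ has volume $3\kappa r^{n+1}$.

\section{A density estimate involving the nonlocal mean curvature}\label{sec:density}

\noindent
The next lemma is the only geometric ingredient of the proof.

\begin{lemma}\label{densitylem}
If $\Omega\subset\R^{n+1}$ is open and convex, then
\begin{equation}\label{density}
3\kappa\le\frac{|\dO\cap B_r(x)|}{r^n}+\frac{r^\alpha H_\alpha(x)}{\alpha}
\qquad\text{for all } x\in\dO \text{ and } r>0 .
\end{equation}
\end{lemma}

\begin{proof}
By convexity, we may choose coordinates in which $x=0$ and $\Omega\subset P:=\{y_{n+1}>0\}$. Then
$$
\chi_{\R^{n+1}\setminus\Omega}-\chi_\Omega=(1-2\chi_P)+2\chi_{P\setminus\Omega}.
$$
The function $1-2\chi_P$ is odd almost everywhere, and thus it does not contribute to the integrals in~\eqref{Hdef}. By monotone convergence,
\begin{equation}\label{Hhalf}
H_\alpha(0)=\alpha\int_{P\setminus\Omega}\frac{dy}{|y|^{n+1+\alpha}}
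\ge\frac{\alpha}{r^{n+1+\alpha}}\,\Leb\big((P\cap B_r)\setminus\Omega\big).
\end{equation}

Now let $y\in\Omega\cap B_r$. The vertical segment from $y$ to $(y',0)$ stays in $B_r$ and ends outside $\Omega$, so it meets $\dO\cap B_r$. Hence $\Omega\cap B_r\subset\pi(\dO\cap B_r)\times(0,r)$, which gives
\begin{equation}\label{shadow}
\Leb(\Omega\cap B_r)\le r\,|\dO\cap B_r| .
\end{equation}
The sets $\Omega\cap B_r$ and $(P\cap B_r)\setminus\Omega$ make up a half-ball. By~\eqref{shadow} and~\eqref{Hhalf}, we conclude that $3\kappa r^{n+1}\le r\,|\dO\cap B_r|+r^{n+1+\alpha}H_\alpha(0)/\alpha$, which is~\eqref{density}.
\end{proof}

The proof also shows that the integrals in~\eqref{Hdef}, which are continuous in $x$, do not decrease as $\varepsilon\downarrow0$. Therefore $H_\alpha$ is lower semicontinuous, and in particular measurable.

\section{The fractional Michael-Simon inequality}\label{sec:functions}

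\noindent
We now combine Lemma~\ref{densitylem} with Chebyshev's inequality.

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Write $q:=p^\ast_s$. The truncations $\min\{|u|,k\}$ belong to $L^p\cap L^\infty\subset L^q$, increase to $|u|$ as $k\to+\infty$, and do not enlarge the right-hand side of~\eqref{MS}. By monotone convergence and homogeneity, we may thus assume that $u$ is non-negative and bounded, with $\|u\|_{L^q(\dO)}=1$.

Fix $x\in\dO$ with $u(x)>0$, and set
$$
t:=\frac{u(x)}{2},\qquad D(x):=\int_{\dO}\frac{|u(x)-u(y)|^p}{|x-y|^{n+sp}}\,dy .
$$
Every $y\in\dO$ satisfies $u(y)\ge t$ or $|u(x)-u(y)|\ge t$. Hence, for all $r>0$,
\begin{equation}\label{cheb}
|\dO\cap B_r(x)|\le\int_{\dO}\frac{u(y)^q}{t^q}\,dy+\int_{\dO\cap B_r(x)}\frac{|u(x)-u(y)|^p}{t^p}\,dy
\le\frac1{t^q}+\frac{r^{n+sp}D(x)}{t^p}.
\end{equation}
Inserting this in~\eqref{density}, we find
$$
3\kappa\le\frac{1}{r^nt^q}+\frac{r^{sp}D(x)}{t^p}+\frac{r^\alpha H_\alpha(x)}{\alpha}.
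$$
Choose $r$ so that the first term on the right equals $\kappa$, that is, $r^{-n}=\kappa t^q$. Then one of the other two terms is at least $\kappa$, and in either case
$$
\frac{t^p}{r^{sp}}\le\frac{D(x)}{\kappa}+\left(\frac{H_\alpha(x)}{\alpha\kappa}\right)^{\frac{sp}{\alpha}}t^p .
$$
Since $p+qsp/n=q$, the left-hand side equals $\kappa^{sp/n}t^q$. Recalling that $t=u(x)/2$, we obtain
\begin{equation}\label{pointwise}
u(x)^q\le C^p\left(\frac12D(x)+H_\alpha(x)^{\frac{sp}{\alpha}}u(x)^p\right),
\quad\text{where } C^p:=\frac{2^q}{\kappa^{sp/n}}\max\left\{\frac2\kappa,\,(\alpha\kappa)^{-\frac{sp}{\alpha}}\right\}.
\end{equation}
This is trivially true also where $u(x)=0$. Integrating it over $\dO$ gives~\eqref{MS}, because $\int_{\dO}u^q\,dx=1=\|u\|_{L^q(\dO)}^p$.

Inequality~\eqref{MSsets} is obvious if $\Per_{\dO,s}(E)=+\infty$, and otherwise it is~\eqref{MS} for $p=1$ and $u=\chi_E$. Taking $E=\dO$ gives~\eqref{AF}.
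\end{proof}

\begin{remark}
Although we did not need it, the pointwise estimate for sets in~\cite[Proposition~3.1]{CCC23} follows in the same way. Given $E\subset\dO$ with $0<|E|<+\infty$, replace~\eqref{cheb} by $|\dO\cap B_r(x)|\le|E|+r^{n+sp}\int_{\dO\setminus E}|x-y|^{-n-sp}\,dy$ and choose $r^{-n}=\kappa/|E|$. The result is
$$
\left(\frac{\kappa}{|E|}\right)^{\frac{sp}{n}}\le\frac1\kappa\int_{\dO\setminus E}\frac{dy}{|x-y|^{n+sp}}+\left(\frac{H_\alpha(x)}{\alpha\kappa}\right)^{\frac{sp}{\alpha}}
\qquad\text{for every } x\in\dO .
$$
For $E=\dO$ this is the bound $H_\alpha\ge c(n,\alpha)|\dO|^{-\alpha/n}$, which is applied in~\cite{CCC23} to the fractional mean curvature flow.
\end{remark}

\section{Application to non-convex hypersurfaces}\label{sec:general}

\noindent
We first check that $K_\alpha=H_\alpha$ on convex sets. For any half-space $P$ as in~\eqref{Kdef}, the oddness of $1-2\chi_P$ about $x$ allows us to replace the numerator in~\eqref{Hdef} by $2(\chi_P-\chi_\Omega)$. Thus $|H_\alpha(x)|\le K_\alpha(x)$ whenever $H_\alpha(x)$ exists. If $\Omega$ is convex, the identity in~\eqref{Hhalf} gives the opposite inequality.

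\begin{proof}[Proof of Theorem~\ref{generalthm}]
In Section~\ref{sec:functions}, the only properties of $H_\alpha\ge0$ that we used are its measurability and~\eqref{density}. It suffices to verify both for $K_\alpha$.

The integral in~\eqref{Kdef}, when restricted to $\{|y-x|>\varepsilon\}$, depends continuously on $x$ and on the inner unit normal $e$ of $P$. The full integral is then lower semicontinuous in $(x,e)$. As $e$ ranges over a compact set, $K_\alpha$ is lower semicontinuous as well.

To prove~\eqref{density} for $K_\alpha$, take any admissible $P$, and choose coordinates in which $x=0$ and $P=\{y_{n+1}>0\}$. Let $U$ be the union of the vertical chords of $B_r$ that meet $\dO$. Since $U\subset\pi(\dO\cap B_r)\times(-r,r)$, we have
$$
\Leb(U)\le2r\,|\dO\cap B_r| .
$$
Any other vertical chord is either contained in $\Omega$ or disjoint from it. In the first case its lower half lies in $P\triangle\Omega$, and in the second case its upper half does. By Fubini's theorem,
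$$
\Leb(B_r\setminus U)\le2\,\Leb\big((P\triangle\Omega)\cap B_r\big)\le2r^{n+1+\alpha}\int_{P\triangle\Omega}\frac{dy}{|y|^{n+1+\alpha}} .
$$
We add the last two estimates, divide by $2r^{n+1}$, and take the infimum over $P$. This gives~\eqref{density} with $K_\alpha$ in place of $H_\alpha$.
\end{proof}

\end{document}
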